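\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}
\def\Bx{\hfill{$\Box$}\medskip}
\def\Pf{\noindent{\it Proof.} }
\DeclareMathOperator{\fix}{fix}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\sect}[1]{\stepcounter{section}\section*{\normalsize \thesection. #1}}

\begin{document}

\begin{center}
{\bf INVOLUTIONS WITH PRESCRIBED NUMBERS OF\\ FIXED POINTS AND PATTERN OCCURRENCES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Let $i_{n,r}^k(\alpha)$ count the involutions of $\{1,\dots,n\}$ that have $k$ fixed points and exactly $r$ occurrences of the pattern $\alpha$. Deutsch, Robertson and Saracino determined these numbers for $\alpha\in S_3$ and $r\le 1$. We treat every $r$. For $\alpha\in S_3$ we prove that the generating function in $n$ and $k$ is algebraic, and we find all equalities between patterns. For monotone $\alpha$ of any length we give an exact formula, prove that the generating function is D-finite, and determine the asymptotics, including the behavior of the fixed points. The method also applies to unrestricted permutations. It proves the Noonan--Zeilberger conjecture for every monotone pattern and every $r$, and shows that the number of permutations with exactly $r$ occurrences of such a pattern is asymptotic to a constant times the number with none.
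\end{abstract}

\sect{Introduction}

An {\it occurrence} of $\alpha\in S_\ell$ in $\pi\in S_n$ is a subsequence of $\pi_1\cdots\pi_n$ whose entries are in the same relative order as those of $\alpha$. Let $s_{n,r}(\alpha)$ count the permutations in $S_n$ with exactly $r$ occurrences of $\alpha$. Let $i_{n,r}(\alpha)$ count the involutions among them, and $i_{n,r}^k(\alpha)$ those involutions with exactly $k$ fixed points. Put
$$F_{\alpha,r}(x,y)=\sum_{n,k}i_{n,r}^k(\alpha)x^ny^k.$$
The {\it monotone} patterns are $12\cdots\ell$ and $\ell\cdots21$. A power series is {\it D-finite} if its partial derivatives span a finite-dimensional space over the rational functions. In one variable this means that the coefficients are {\it P-recursive}: they satisfy a linear recurrence with polynomial coefficients.

Our starting point is the following result, whose $132$ cases come from [GM].

\begin{thm}\label{drs} (Deutsch, Robertson and Saracino, [DRS])
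For $\alpha\in S_3$ and $r\le1$ the numbers $i_{n,r}^k(\alpha)$ have closed forms. The classes of patterns giving equal arrays are $\{123\}$, $\{132,213,321\}$, $\{231,312\}$ for $r=0$, and $\{123\}$, $\{321\}$, $\{132,213\}$, $\{231,312\}$ for $r=1$. In particular, $i_{2m,0}^0(321)$ is the $m$th Catalan number, and $i_{n,0}^k(231)=O(2^{n/2}n^k)$ for fixed $k$.
\end{thm}

For larger $r$, and without regard to fixed points, the pattern $231$ was studied in [MYY]. The algebraicity of $F_{132,r}(x,1)$ was deduced in [BHV] from the next theorem.

\begin{thm}\label{bhv} (Brignall, Huczynska and Vatter, [BHV])
For each $r$, only finitely many simple permutations have at most $r$ occurrences of $132$.
\end{thm}

For a monotone pattern of length $\ell\ge3$ we write throughout
$$d=\ell-1,\qquad \gamma_1=\frac{d(d-1)}4,\qquad \gamma_2=\frac{d^2-1}2.$$
The case $r=0$ is well understood. Gessel [G] proved P-recursiveness, and the asymptotics are as follows.

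\begin{thm}\label{regev} (Regev, [R])
Let $f^\lambda$ be the number of standard Young tableaux of shape $\lambda$. For $b=1,2$, the sum of $(f^\lambda)^b$ over the partitions of $n$ with at most $d$ parts is asymptotic to a positive constant times $d^{bn}n^{-\gamma_b}$.
\end{thm}

\begin{thm}\label{mrs} (Miner, Rizzolo and Slivken, [MRS])
Let $k_n$ be the number of fixed points of a uniformly random $\ell\cdots21$-avoiding involution in $S_n$. Let $\epsilon\in\{0,1\}$ be the parity of $d$. Then $\sqrt{d/n}\,(k_n-\epsilon n/d)$ converges in law to $\sum_h(-1)^{h+1}\Lambda_h$, where $\Lambda_1\ge\dots\ge\Lambda_d$ are the eigenvalues of a traceless GOE matrix.
\end{thm}

Much less is known for $r>0$. Noonan and Zeilberger [NZ] conjectured that $s_{n,r}(\alpha)$ is always P-recursive. The version of their conjecture for sets of patterns is false [GP], but that does not decide the question for a single pattern (see [V]). B\'ona [B] proved it for $132$. Fulmek [F] conjectured the general form of the generating function for $321$ and reported that Mansour had announced a proof. For longer monotone patterns, Nakamura and Zeilberger [NaZ] gave polynomial-time algorithms. Waite [W], extending the case $r=1$ in [BB], showed that $s_{n,r}/s_{n,0}$ eventually lies between two positive constants. Conway and Guttmann [CG] conjectured the asymptotics for $\ell=3,4$. We know of no earlier proof of P-recursiveness for a monotone pattern with $\ell\ge4$ and $r\ge1$, for either permutations or involutions.

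In Section 2 we prove that $F_{\alpha,r}$ is algebraic for all $\alpha\in S_3$ and all $r$, and we extend the classification in Theorem \ref{drs} to all $r$. Section 3 contains the main results: an exact formula (Theorem \ref{formula}) and D-finiteness (Theorem \ref{dfinite}) for all monotone patterns and all $r$. In Section 4 we derive the asymptotics (Theorem \ref{asym}). Nonmonotone patterns of length greater than three are not treated.

\medskip\noindent{\it Notation.}
We identify $\pi$ with its set of points $(i,\pi_i)$. Direct and skew sums are written $\oplus$ and $\ominus$. We put $C(z)=(1-\sqrt{1-4z})/(2z)$. The sum of the entries of a vector or matrix $M$ is $|M|$.

\sect{Involutions Containing a Length Three Pattern Exactly $r$ Times}

Draw $\rho\in S_n$ on the vertices $1,\dots,n$, with an upper arc $(i,\rho_i)$ when $\rho_i>i$ and a lower arc $(\rho_i,i)$ when $\rho_i<i$. The {\it height} $h_c$ is the number of upper arcs $(a,b)$ with $a\le c<b$. It is also the number of such lower arcs. The {\it depth} of an arc $(a,b)$ is the number of arcs $(a',b')$ on the same side with $a'<a<b<b'$.

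\begin{lem}\label{cost}
Give a fixed point $i$ the cost $h_i^2$, and an arc $(a,b)$ of depth $j$ the cost $j(j+b-a)$. The total cost is the number of occurrences of $321$ in $\rho$. Moreover, for such an arc, $h_c\le j+b-a$ whenever $a\le c<b$.
\end{lem}

\Pf Count occurrences by their middle entry. A fixed point $i$ has $h_i$ larger entries on its left and $h_i$ smaller entries on its right. For the entry belonging to an upper arc these numbers are $j$ and $j+b-a$. Lower arcs are symmetric.

Among the arcs on the same side that are counted by $h_c$, at most $b-c$ end in $(c,b]$, at most $c-a$ start in $(a,c]$, and the rest contribute to the depth. \Bx

\begin{thm}\label{alg}
For all $\alpha\in S_3$ and $r\ge0$, the series $F_{\alpha,r}(x,y)$ is algebraic. For $\alpha\in\{123,321\}$ it is a rational function of $x$, $y$ and $\sqrt{1-4x^2}$.
\end{thm}

\Pf For the monotone patterns we use an encoding of Foata--Zeilberger type [FZ]. Scan the vertices of $\rho$ from left to right and write
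\begin{itemize}
\item $O$ for a fixed point, and $U$ for a vertex that starts two arcs;
\item $D_{pq}$ for a vertex that ends the $p$th oldest open upper arc and the $q$th oldest open lower arc;
\item $A_p$ (respectively $B_p$) for a vertex that ends the $p$th oldest open upper (respectively lower) arc and starts a new one on that side.
\end{itemize}
An arc ended with subscript $p$ has depth $p-1$. Call $U,D_{11},A_1,B_1$ {\it plain}.

Suppose the total cost is at most $r$. By Lemma \ref{cost}, every step that starts or ends above height $r$ is plain. Replace each excursion from height $r$ back to height $r$ through greater heights by a new letter $X$. The resulting reduced word stays at height at most $r$.

A finite automaton can read reduced words while storing the cost so far and the ages of the open arcs, all capped at $r+1$. On reading $X$ it sets every age to $r+1$. This computes the capped cost correctly, whichever plain excursion $X$ represents. Indeed, arcs ended during the excursion cost nothing, and by Lemma \ref{cost} an arc open after it either has depth $0$ or costs more than $r$. So the reduced words leading to a given state have a rational generating function.

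{\it The pattern $321$.} Involutions correspond to the words in $O$, $U$ and the $D_{pp}$ that end at height $0$. Give $O$ the weight $xy$, give $U$ and $D_{pp}$ the weight $x$, and give $X$ the weight $x^2C(x^2)$. The assertion follows.

{\it The pattern $123$.} Put $\rho_i=n+1-\pi_i$, so that occurrences of $123$ in $\pi$ become occurrences of $321$ in $\rho$. Then $\pi$ is an involution exactly when the diagram of $\rho$ has left-right symmetry. The fixed points of $\pi$ correspond to the arcs and fixed points of $\rho$ that are their own mirror images.

Read the first $\lfloor n/2\rfloor$ letters, giving each the weight $z=x^2$ and doubling their cost. Plain paths that end at their starting height without going below it have generating function $C(z)^2$. Hence $X$ has weight $z^2C(z)^2$. Let $h$ be the final height.

If $h\le r$, there are finitely many symmetric completions. Their capped costs and their numbers of self-symmetric arcs and fixed points are determined by the state.

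If $h>r$, the word ends with a plain path that leaves height $r$ for the last time. These paths have generating function $(zC(z)^2)^{h-r}$, and all arcs still open must have depth $0$. For even $n$ there is one completion, and it gives $\pi$ two fixed points if $h$ is odd and none if $h$ is even. For odd $n$ the middle letter is $A_1$ or $B_1$, and each choice gives one completion with one fixed point. These completions add no cost. Summing the geometric series over $h$ proves the assertion.

{\it The other patterns.} We follow the method of [BHV], keeping track of fixed points. Consider the permutations with at most $r$ occurrences of each of $\alpha$ and $\alpha^{-1}$. By Theorem \ref{bhv} and symmetry, finitely many of them are simple. The {\it profile} of a permutation records the number of occurrences, capped at $r+1$, of each pattern of length at most three. It also records whether the permutation is sum or skew decomposable. The profile of an inflation $\sigma[\beta_1,\dots,\beta_m]$ is determined by $\sigma$ and the profiles of the $\beta_i$.

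By the substitution decomposition [AA], an involution of length greater than one is uniquely of one of these forms:
\begin{itemize}
\item $\beta\oplus\tau$, with both parts involutions and $\beta$ sum indecomposable;
\item $\beta\ominus\beta^{-1}$ or $\beta\ominus\tau\ominus\beta^{-1}$, with $\beta$ skew indecomposable and $\tau$ an involution;
\item $\sigma[\beta_1,\dots,\beta_m]$, with $\sigma$ a simple involution, $m\ge4$ and $\beta_{\sigma_i}=\beta_i^{-1}$.
\end{itemize}
Its fixed points are those of the parts on the diagonal.

For each profile take two unknown series. One counts nonempty permutations with weight $x^{2n}$, and the other counts nonempty involutions with weight $x^ny^k$. The usual substitution decomposition and the list above give a finite polynomial system $\mathbf u=\Phi(x,y,\mathbf u)$. The only terms linear in $\mathbf u$ come from $\beta\ominus\beta^{-1}$, and they put a permutation series into the equation of an involution series. Thus $\partial\Phi/\partial\mathbf u$ is nilpotent at the origin, and the solution is algebraic. \Bx

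For $321$ one part of the generating function has a closed form, which we need in Section 4.

\begin{cor}\label{Gr}
Let $r\ge1$ and $C=C(x^2)$. The involutions with $r$ occurrences of $321$ in which all arcs have depth $0$ and all fixed points have height at most $1$ have generating function
$$G_r(x,y)=\frac{x^{r+2}y^r(1-xy)^{r-1}C^{2r+2}}{(1-xyC)^{r+1}}.$$
For $r=1,2,3$ we have $F_{321,r}=G_r$.
\end{cor}

\Pf By the encoding, $G_r$ is the coefficient of $v^r$ in
$$\Bigl(1-xy-\frac{x^2}{1-vxy-x^2C}\Bigr)^{-1}.$$
Expanding with $1-x^2C=1/C$ gives the formula. Any other involution has a fixed point of height at least $2$ or two arcs of positive depth, and so has cost at least $4$. \Bx

The coincidence between $132$ and $321$ at $r=0$ never recurs.

\begin{thm}
Let $r\ge1$ and let $\alpha\ne\beta$ be in $S_3$. Then $F_{\alpha,r}=F_{\beta,r}$ if and only if $\{\alpha,\beta\}$ is $\{132,213\}$ or $\{231,312\}$.
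\end{thm}

\Pf Reverse-complementation gives the two equalities. It remains to separate $123$, $132$, $231$ and $321$.

For $123$ we need $\binom k3\le r$, so $k$ is bounded. For the other three patterns $k$ is unbounded: append fixed points to $12\cdots r\oplus21$, or to a direct sum of $r$ copies of $4231$ or of $321$.

Next take $k=n-2$. The transposition of $a+1$ and $a+m+2$ has $a(2m+1)$ occurrences of $132$, $\binom m2$ of $231$, and $m$ of $321$. So $i_{n,r}^{n-2}(132)$ is eventually a positive constant, while each of $i_{n,r}^{n-2}(231)$ and $i_{n,r}^{n-2}(321)$ is zero or unbounded.

Finally take $k=r$ and $n\equiv r\pmod 2$. Add $r$ direct summands $321$ to a $321$-avoiding involution without fixed points. By Theorem \ref{drs} this gives $i_{n,r}^r(321)\ge2^nn^{-O(1)}$. For $231$, delete the at most $3r$ cycles that meet an occurrence. What remains avoids $231$ and has at most $r$ fixed points, so $i_{n,r}^r(231)\le2^{n/2}n^{O(1)}$. \Bx

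\sect{Involutions Containing a Monotone Pattern Exactly $r$ Times}

From now on $\alpha$ is monotone of length $\ell=d+1\ge3$. We hold fixed the entries that lie in occurrences and put the rest of the permutation into a normal form by Knuth moves. The normal forms are described by integer matrices whose dimensions do not depend on $n$.

Classifying permutations by the pattern of the entries in occurrences is also the first step in [W]. The normal form is a version for permutations of the decomposition of matrices into double crystals [vL], and especially of the filtered RSK correspondence of Price, Stelzer and Yong [PSY], where inequalities like (A2) below describe the highest-weight matrices. Lemma \ref{knuth} is what connects these ideas.

A {\it Knuth move} replaces three consecutive letters according to $bac\leftrightarrow bca$ or $acb\leftrightarrow cab$, where $a<b<c$. The {\it row word} of a tableau lists its rows from bottom to top, each in increasing order. The {\it column word} lists its columns from left to right, each in decreasing order. We use the following properties of the Robinson--Schensted correspondence $\pi\mapsto(P(\pi),Q(\pi))$. See [St, Chapter 7 and Appendix 1], and [Ha] for property 5.

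\begin{enumerate}
\item $P(\pi^{-1})=Q(\pi)$. The numbers of rows and columns are the lengths of the longest decreasing and increasing subsequences. An involution has as many fixed points as its tableau has odd columns.
\item Two words with distinct letters have the same $P$ if and only if Knuth moves connect them. A Knuth class of shape $\mu$ has $f^\mu$ members, including exactly one row word and exactly one column word.
\item All row words of a given shape have the same $Q$, and so do all column words. Hence $Q$ determines whether a word is a row word or a column word.
\item $Q(\pi)$ determines the recording tableau of the factor of $\pi$ on any interval of positions. (Apply to $\pi^{-1}$ the fact that Knuth equivalence survives restriction to an interval of values.)
\item $Q(\pi)$ determines whether a Knuth move is possible at three given consecutive positions, and it determines the recording tableau of the result.
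\end{enumerate}

The {\it kernel} of $\pi$ is the set of its points that lie in an occurrence of $\alpha$. If there are $r$ occurrences, the kernel has $s\le r\ell$ points. They form a pattern $\kappa\in S_s$ that has $r$ occurrences and equals its own kernel. Let $\mathcal K_r$ be the finite set of such $\kappa$. The kernel cuts the remaining positions into intervals $X_0,\dots,X_s$ and the remaining values into intervals $Y_0,\dots,Y_s$. We call these {\it gaps}; they may be empty.

\begin{lem}\label{knuth}
A Knuth move inside a gap $X_j$ does not change the kernel.
\end{lem}

\Pf By reversal we may assume that $\alpha$ is decreasing. The move exchanges adjacent letters $a$ and $c$, and none of $a,b,c$ lies in an occurrence beforehand. So no occurrence is lost, and a new one must use $c$ followed by $a$. If the new factor is $bca$, replace $c$ by $b$ in that occurrence. If it is $cab$, replace $a$ by $b$. Either way we obtain an occurrence containing $b$ that was present before the move, a contradiction. \Bx

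If $\alpha$ is decreasing, call a word {\it normal} when it is a row word, and let its $h$th {\it run} be the $h$th row from the top. If $\alpha$ is increasing, use column words and the $h$th column from the left. The {\it type} of a word is the partition formed by the run lengths of the normal word in its Knuth class. Since conjugate shapes have equally many tableaux, a class of type $\mu$ has $f^\mu$ members.

The type of $X_j$ is that of the factor of $\pi$ on $X_j$. The type of $Y_j$ is that of the factor of $\pi^{-1}$ on $Y_j$. These factors avoid $\alpha$, so their types have at most $d$ parts. We call $\pi$ {\it reduced} if all these factors are normal.

Put $N=s\ell+d$. For $0\le j\le s$ and $1\le h\le d$, let $[j,h]=j\ell+h$ if $\alpha$ is increasing, and $[j,h]=j\ell+\ell-h$ if $\alpha$ is decreasing. This will be the index of the $h$th run of the $j$th gap.

\begin{defn}
Let $\kappa\in\mathcal K_r\cap S_s$. An $N\times N$ matrix $M$ of nonnegative integers is $\kappa$-admissible if the following hold.
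\begin{enumerate}
\item[(A1)] The only nonzero entries in the rows and columns with index divisible by $\ell$ are $M_{i\ell,\kappa_i\ell}=1$, for $1\le i\le s$.
\item[(A2)] Both $M$ and its transpose satisfy
$$\sum_{w\le v}M_{[j,h+1],w}\le\sum_{w<v}M_{[j,h],w}\qquad(0\le j\le s,\ 1\le h<d,\ 1\le v\le N).$$
\item[(A3)] If $\ell$ nonzero entries in distinct rows and columns form the pattern $\alpha$, then all of them are among the entries in (A1).
\end{enumerate}
Let $\mu^j_h$ be the sum of row $[j,h]$, and $\nu^j_h$ the sum of column $[j,h]$. Let $\fix M$ be the trace of $M$ if $\alpha$ is decreasing, and the number of odd diagonal entries if $\alpha$ is increasing.
\end{defn}

By (A2), each $\mu^j$ and each $\nu^j$ is a partition.

\begin{thm}\label{formula}
For monotone $\alpha$ and all $n,k,r\ge0$,
$$i_{n,r}^k(\alpha)=\sum_{\kappa\in\mathcal K_r}\ \sum_{\substack{M=M^T,\ |M|=n\\ \fix M=k}}\ \prod_{j=0}^sf^{\mu^j},
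\qquad
s_{n,r}(\alpha)=\sum_{\kappa\in\mathcal K_r}\ \sum_{|M|=n}\ \prod_{j=0}^sf^{\mu^j}f^{\nu^j},$$
where the inner sums are over $\kappa$-admissible matrices.
\end{thm}

\Pf {\it Step 1: passing to reduced permutations.} Fix a kernel as a set of points, which also fixes the gaps. Let $\Pi$ be the set of permutations in $S_n$ with that kernel, viewed as pairs $(P,Q)$.

Call $Q$ and $Q'$ $X$-equivalent if Knuth moves inside the gaps $X_j$ lead from $(P,Q)$ to $(P,Q')$. By property 5 this does not depend on $P$. By properties 2--4, the types $\mu^j$ of the $X_j$ depend only on the class of $Q$. The class has $\prod_jf^{\mu^j}$ members, and exactly one of them makes all the factors on the $X_j$ normal. Define $Y$-equivalence of the tableaux $P$ in the same way, using $\pi^{-1}$.

Apply Lemma \ref{knuth} to $\pi$ and to $\pi^{-1}$, noting that $\alpha^{-1}=\alpha$. It shows that $\Pi$ is a disjoint union of products $\mathcal P\times\mathcal Q$ of a $Y$-class and an $X$-class. Each product contains exactly one reduced permutation. It has $\prod_jf^{\mu^j}f^{\nu^j}$ members, where $\nu^j$ is the type of $Y_j$.

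The kernel of an involution is symmetric in the diagonal, and for such a kernel the two equivalences coincide. Then $\mathcal P\times\mathcal Q$ contains an involution if and only if $\mathcal P=\mathcal Q$, which holds if and only if its reduced member is an involution. In that case it contains $\prod_jf^{\mu^j}$ involutions. They all have the same shape, and hence the same number of fixed points.

{\it Step 2: passing to matrices.} Let $\pi$ be reduced. Split each $X_j$ into its $d$ runs, some possibly empty. Together with the kernel positions, these form consecutive intervals $R_1,\dots,R_N$. In the same way $\pi^{-1}$ gives intervals of values $R'_1,\dots,R'_N$. Let $M_{uv}$ be the number of points of $\pi$ in $R_u\times R'_v$.

Now $\pi$ on each $R_u$, and $\pi^{-1}$ on each $R'_v$, is monotone in the direction opposite to $\alpha$. Conversely, any nonnegative integer matrix determines such intervals by its row and column sums, and it comes from exactly one permutation with this monotonicity. We must identify the matrices whose permutation is reduced, with the prescribed kernel and runs.

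An occurrence of $\alpha$ cannot use two points from one $R_u$ or from one $R'_v$. Therefore (A1) and (A3) say exactly that the kernel consists of the $s$ designated points and has pattern $\kappa$.

Let $u=[j,h]$ and $u'=[j,h+1]$. The entries on $R_u$ and $R_{u'}$ form consecutive rows (or columns) of a tableau if and only if, for every $z$, the number of entries at most $z$ on $R_{u'}$ does not exceed the number on $R_u$. Within any $R'_v$, the values taken on $R_{u'}$ are smaller than those taken on $R_u$; this holds for both choices of $\alpha$. So the tableau condition is precisely the inequality in (A2). The same applies to $\pi^{-1}$.

Thus reduced permutations with kernel pattern $\kappa$ correspond bijectively to $\kappa$-admissible matrices, and the types of the gaps are the $\mu^j$ and $\nu^j$ of the definition. Inversion corresponds to transposition. For symmetric $M$, the points in $R_u\times R_u$ form a monotone involution. They are all fixed if $\alpha$ is decreasing. If $\alpha$ is increasing, one is fixed when $M_{uu}$ is odd and none otherwise. So there are $\fix M$ fixed points. \Bx

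To illustrate, take $\alpha=321$. The involutions $2157364$ and $3517264$ both have the single occurrence $764$, in the same positions. Their factors on $X_0$ are $215$ and $351$, of type $(2,1)$. The first involution is reduced, and its weight $f^{(2,1)}=2$ accounts for both.

\begin{thm}\label{dfinite}
For every monotone $\alpha$ and every $r\ge0$, the series $F_{\alpha,r}(x,y)$ is D-finite. The sequences $s_{n,r}(\alpha)$, $i_{n,r}(\alpha)$, and $i_{n,r}^k(\alpha)$ for each fixed $k$, are P-recursive in $n$.
\end{thm}

\Pf Fix $\kappa$. Condition (A3) depends only on the support of $M$. Once the support and the parities of the diagonal entries are fixed, the symmetric admissible matrices are the nonnegative integer solutions of a system of linear equations, inequalities and congruences. On each such set $\fix M$ is linear or constant. By [St, Chapter 4], the series
$$R(\mathbf z,y)=\sum_{M=M^T}y^{\fix M}\prod_{j,h}z_{jh}^{\mu^j_h+d-h}$$
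is therefore rational. Put
$$H(\mathbf z,y)=\frac1{1-y}\prod_{j=0}^s\frac{\prod_{h<h'}(z_{jh}-z_{jh'})}{1-z_{j1}-\dots-z_{jd}}.$$
By Frobenius' formula, the coefficient of $y^k\prod z_{jh}^{\mu^j_h+d-h}$ in $H$ is $\prod_jf^{\mu^j}$.

Take the coefficientwise (Hadamard) product of $R$ and $H$, set every $z_{jh}=x$, and multiply by $x^{s-(s+1)\binom d2}$. By Theorem \ref{formula}, the result is the contribution of $\kappa$ to $F_{\alpha,r}$. D-finite series are closed under sums, Hadamard products, identification of variables and extraction of coefficients [L]. This proves the claims about $F_{\alpha,r}$ and $i_{n,r}^k$.

For $i_{n,r}$, omit $y$. For $s_{n,r}$, also drop the symmetry condition and use a second set of variables for the $\nu^j_h$. \Bx

\sect{Asymptotics for Monotone Patterns}

\begin{thm}\label{asym}
Fix $r\ge0$ and a monotone $\alpha$ of length $\ell\ge3$. Each $c$ below is a positive constant independent of $n$.
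\begin{enumerate}
\item[(a)] $s_{n,r}(\alpha)\sim c\,d^{2n}n^{-\gamma_2}$.
\item[(b)] If $\alpha$ is decreasing and $\ell\ge4$, then $i_{n,r}(\alpha)\sim c\,d^nn^{-\gamma_1}$. The number of fixed points of a uniformly random such involution obeys the limit law of Theorem \ref{mrs}.
\item[(c)] For $\alpha=321$,
$$i_{n,r}(321)\sim\frac{2^n(n/2)^{(r-1)/2}}{\Gamma(\frac{r+1}2)}.$$
The number of fixed points divided by $\sqrt n$ converges in law to the distribution with density proportional to $u^{r+1}e^{-u^2/2}$ on $u>0$.
\item[(d)] Let $\alpha$ be increasing, fix $k$, and let $n\to\infty$ with $n\equiv k\pmod2$. If $k<\ell$, then $i_{n,r}^k(\alpha)=0$ for odd $r$, and $i_{n,r}^k(\alpha)\sim c\,d^nn^{-\gamma_1}$ for even $r$. If $k\ge\ell$, then either $i_{n,r}^k(\alpha)=0$ for all $n$, or $i_{n,r}^k(\alpha)\sim c\,d^nn^{-\gamma_2}$.
\end{enumerate}
\end{thm}

The proof expresses the constants $c$ as convergent series; we do not have closed forms for them. We begin by locating the bulk of an admissible matrix. Fix $\kappa$. The letter $K$ denotes constants that depend only on $\ell$ and $r$.

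Call a cell $X_j\times Y_{j'}$ {\it free} if no kernel point lies northwest or southeast of it, when $\alpha$ is decreasing. When $\alpha$ is increasing, use southwest and northeast instead. This forces $j'=j$ or $j'=s-j$ respectively, so each gap belongs to at most one free cell. Call a gap {\it covered} if some occurrence has points on both sides of it. Both notions depend only on $\kappa$.

\begin{lem}\label{covered}
The type of a covered gap has at most $d-1$ parts. The gaps of a free cell are not covered. Every point outside the kernel and the free cells has its position or its value in a covered gap.
\end{lem}

\Pf By symmetry take $\alpha$ decreasing, and in the first claim take a gap of positions. Suppose it lies between $b_i$ and $b_{i+1}$ in an occurrence $b_1\cdots b_\ell$, and contains a decreasing sequence $c_1\cdots c_d$. If $c_i>b_{i+1}$, then $c_1\cdots c_ib_{i+1}\cdots b_\ell$ is an occurrence. Otherwise $b_1\cdots b_ic_i\cdots c_d$ is one. Both are impossible, since $c_i$ is not in the kernel.

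An occurrence cannot have points both southwest and northeast of a cell. This gives the second claim.

If neither gap of a nonkernel point is covered, each occurrence lies in a single quadrant about that point. The quadrant is not the northwest or southeast one, since the point would then lie in an occurrence. So its cell is free. \Bx

Let $\mathcal C$ be the cone of nonnegative real $d\times d$ matrices satisfying (A2) with $s=0$. Its integer points correspond to the reduced permutations with empty kernel. By property 3 there is exactly one of these of each type $\lambda$ with at most $d$ parts, and it is an involution. Call its matrix $E(\lambda)$.

Since $\mathcal C$ is closed under addition, uniqueness gives $E(\lambda+\lambda')=E(\lambda)+E(\lambda')$ for any two such partitions. With $\lambda_{d+1}=0$ it follows that
\begin{equation}\label{E}
E(\lambda)=\sum_{h=1}^d(\lambda_h-\lambda_{h+1})E(1^h).
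\end{equation}
Extend $E$ linearly to $\mathbb R^d$. The row sums and column sums of $E(\lambda)$ are the $\lambda_h$. The image of $E$ contains $\mathcal C$, because a rational cone is spanned by its integer points. For increasing $\alpha$, \eqref{E} gives $E(\lambda)=\operatorname{diag}(\lambda)$.

In part (a) we may take $\alpha$ decreasing. In parts (a)--(c), {\it select} all the free cells. In part (d), select the free cells $X_j\times Y_{s-j}$ with $j\le s/2$; the others are their mirror images. Number the selected cells $1,\dots,q$. A selected cell is {\it single} if we are counting involutions and it lies on the diagonal. Otherwise it is {\it double}.

Let $E^i(\lambda)$ be the $N\times N$ matrix with $E(\lambda)$ in cell $i$ and zeros elsewhere, except that for a double cell in part (d) we also put $E(\lambda)$ in the mirror cell. Then $|E^i(\lambda)|=e_i|\lambda|$, where $e_i=2$ in this exceptional case and $e_i=1$ otherwise.

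For an admissible $M$ (symmetric when we count involutions), let $\lambda^i$ be the type of the position gap of cell $i$. Define the {\it residue} of $M$ to be
$$Z=M-\sum_{i=1}^qE^i(\lambda^i).$$
Let $t$ be the number of points outside the kernel and the free cells. It is determined by $Z$.

\begin{lem}\label{residue}
The entries of a residue $Z$ are at most $K(t+1)$ in absolute value. The matrices with residue $Z$ are the admissible matrices of the form $Z+\sum_iE^i(\lambda^i)$, where the $\lambda^i$ are partitions with at most $d$ parts. There is a $B=B(Z)$ such that admissibility of this matrix depends only on the numbers $\min(B,\lambda^i_h-\lambda^i_{h+1})$.
\end{lem}

\Pf Outside the free cells $Z$ agrees with $M$, so the bound is clear there. Let $A$ be the submatrix of $M$ in cell $i$. By (A2), $A$ violates the inequalities defining $\mathcal C$ by at most $t$. Hoffman's bound [Ho] says that the distance from a point to a fixed nonempty polyhedron is at most a constant times the largest violation of its inequalities. So $A=E(\lambda)+O(t)$ for some real vector $\lambda$. Comparing row sums gives $\lambda=\lambda^i+O(t)$, and hence $A-E(\lambda^i)=O(t)$.

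The second claim holds because the rows of $Z$ in the position gaps of the selected cells sum to zero.

For the third, note that each $E^i(1^h)$ is a nonnegative integer matrix satisfying (A2). Put $g_{ih}=\lambda^i_h-\lambda^i_{h+1}$. By \eqref{E}, each inequality in (A2) takes the form $\sum c_{ih}g_{ih}\ge c_0$ with nonnegative integers $c_{ih}$. So does each statement that an entry is nonnegative, or is positive. These finitely many statements decide admissibility. Take $B\ge1$ larger than all the $c_0$. \Bx

For a partition $\lambda$ with at most $d$ parts put $\omega(\lambda)=f^\lambda d^{-|\lambda|}$. Put $\omega=0$ on other integer vectors. Call $\lambda\vdash m$ {\it typical} if $|\lambda_h-m/d|\le m^{2/3}$ for all $h$ and $\lambda_h-\lambda_{h+1}\ge m^{1/4}$ for $h<d$.

\begin{lem}\label{typical}
Fix $a\in\mathbb Z^d$ and let $m\to\infty$. Then $\omega(\lambda+a)/\omega(\lambda)\to1$ uniformly over typical $\lambda\vdash m$. The other partitions of $m$ contribute $o(m^{-\gamma_1})$ to $\sum\omega(\lambda)$ and $o(m^{-\gamma_2})$ to $\sum\omega(\lambda)\omega(\lambda+a)$. Each of the $2^{d-1}$ possible values of $\lambda\bmod2$ accounts asymptotically for the same share of $\sum\omega(\lambda)$.
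\end{lem}

\Pf With $l_h=\lambda_h+d-h$ we have $f^\lambda=m!\prod_{h<h'}(l_h-l_{h'})/\prod_hl_h!$. This gives the first claim. With Stirling's formula it also gives
$$\omega(\lambda)\le Km^{-\gamma_1-(d-1)/2}\exp\Bigl(-\frac1{Km}\sum_h(\lambda_h-m/d)^2\Bigr).$$
The exponential factor sums to $o(m^{(d-1)/2})$ over the partitions that are not typical. Since $2\gamma_1+(d-1)/2=\gamma_2$, these contribute $o(m^{-\gamma_b})$ to $\sum\omega(\lambda)^b$ for $b=1,2$. The Cauchy--Schwarz inequality and Theorem \ref{regev} now give the second claim.

Any two parity classes differ by a translation $a$ with $|a|=0$. So the last claim, which also appears in [MRS], follows from the first two. \Bx

\noindent{\it Proof of Theorem \ref{asym}.}
Divide the relevant formula in Theorem \ref{formula} by $d^{2n}$ for permutations, and by $d^n$ for involutions. The term of $M=Z+\sum E^i(\lambda^i)$ becomes
$$w(Z)\prod_{i=1}^q\phi_i(\lambda^i).$$
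Here $\phi_i(\lambda)=\omega(\lambda)$ for a single cell, and $\phi_i(\lambda)=\omega(\lambda)\omega(\lambda+a^i)$ for a double cell. The vector $a^i$ consists of column sums of $Z$, so $a^i=O(t+1)$. The factor $w(Z)$ comes from the kernel and from the gaps that belong to no free cell.

A partition $\mu$ with at most $p$ parts has $f^\mu\le p^{|\mu|}$. By Lemma \ref{covered} the covered gaps have total length at least $t$. For an involution, the covered position gaps have total length at least $t/2$. Therefore
\begin{equation}\label{w}
w(Z)\le\theta^t,\qquad\theta=\sqrt{1-1/d}<1.
\end{equation}

Write $\gamma(i)=\gamma_1$ for a single cell and $\gamma(i)=\gamma_2$ for a double cell. Theorem \ref{regev} and the Cauchy--Schwarz inequality give
\begin{equation}\label{unif}
\sum_{\lambda\vdash m}\phi_i(\lambda)\le K(1+t)^K(1+m)^{-\gamma(i)}.
\end{equation}

Fix $Z$, and call a set of partitions a {\it box} if it is defined by prescribing all the numbers $\min(B,\lambda_h-\lambda_{h+1})$. For large $m$, a box contains all typical partitions of $m$ or none. By Lemma \ref{residue}, the contribution $T_n(Z)$ of the residue $Z$ is a finite sum, over tuples of boxes, of terms
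\begin{equation}\label{conv}
w(Z)\sum_{e_1m_1+\dots+e_qm_q=n-|Z|}b_1(m_1)\cdots b_q(m_q).
\end{equation}
Here $b_i(m)$ is the sum of $\phi_i$ over the partitions of $m$ in the $i$th box. By Theorem \ref{regev} and Lemma \ref{typical}, $m^{\gamma(i)}b_i(m)$ converges.

In part (d) we must also impose $\fix M=k$. There is at most one single cell. If there is none, the condition involves only $Z$. If there is one, it is a condition on the parities of the parts of its partition, and we include it in $b_i$. By Lemma \ref{typical}, convergence then holds along $m\equiv k-|Z|\pmod2$, the only parity that occurs.

In each of (a), (b) and (d) we shall check, for the stated exponent $\gamma$, that
\begin{equation}\label{dom}
n^\gamma T_n(Z)\ \text{ converges,}\qquad n^\gamma T_n(Z)\le K(1+t)^K\theta^t.
\end{equation}
By Lemma \ref{residue} there are at most $K(1+t)^K$ residues with a given $t$. Dominated convergence then shows that $n^\gamma\sum_ZT_n(Z)$ has a finite limit. For the upper bound in \eqref{dom} we ignore the boxes and use \eqref{w} and \eqref{unif}. The shift by $|Z|=O(t+1)$ costs only a power of $1+t$.

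First suppose that all cells have the same $e_i$ and the same exponent $\gamma>1$. In a $q$-fold convolution at $m$, the largest $m_i$ is at least $m/q$, and the other factors are summable. This gives the upper bound. It also shows that, for fixed $Z$, the tuples with two coordinates above $L$ contribute $O(L^{1-\gamma}n^{-\gamma})$ to \eqref{conv}. For large $n$ the remaining tuples give a fixed finite number of terms, each of which converges after multiplication by $n^\gamma$. Letting $L\to\infty$ proves \eqref{dom} in this situation.

\smallskip
(a) All cells are double and $\gamma_2>1$, so the limit exists. It is positive, because we may add $r$ direct summands $\alpha$ to any permutation that avoids $\alpha$.

\smallskip
(b) All cells are single and $\gamma_1>1$, so the limit exists. The same construction shows that it is positive.

The estimates also show that, outside an event of arbitrarily small probability, $Z$ lies in a fixed finite set and all but one of the $\lambda^i$ have bounded size. Condition on $\kappa$, on $Z$, on the exceptional cell and on the bounded partitions. The remaining partition $\lambda$ has size $n-O(1)$ and law proportional to $f^\lambda$ on a union of boxes. If that union omits the typical partitions, the conditioning event has probability $o(1)$. Otherwise the law of $\lambda$ is within $o(1)$, in total variation, of that of the shape of a random $\alpha$-avoiding involution of the same size.

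Now $\fix M=\operatorname{tr}E(\lambda)+O(1)$, and $\operatorname{tr}E(\lambda)$ is the number of fixed points of any involution of shape $\lambda$. So Theorem \ref{mrs} gives the limit law.

\smallskip
(c) For $r=0$ we have $i_{n,0}(321)=\binom n{\lfloor n/2\rfloor}$, and the limit law is in [MRS]. Let $r\ge1$.

All cells are single and $\gamma_1=1/2$. The $q$-fold convolution of $(1+m)^{-1/2}$ is $O(n^{q/2-1})$. By \eqref{w} and \eqref{unif}, the pattern $\kappa$ therefore contributes $O(2^nn^{q/2-1})$ involutions.

The free cells split $\kappa$ into $q-1$ direct summands, each containing an occurrence. So $q\le r$ unless $\kappa$ is a direct sum of $r$ copies of $321$. In that case no arc or fixed point costs more than $1$, and the involution is counted by the series $G_r$ of Corollary \ref{Gr}. Hence $G_r$ counts all but $O(2^nn^{r/2-1})$ of our involutions.

As $x\to1/2$ we have $C(x^2)\to2$ and $1-xC(x^2)\sim\sqrt{2(1-2x)}$. So for each $m\ge0$,
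$$\partial_y^mG_r(x,1)\sim2\,\frac{(r+m)!}{r!}\,\bigl(2(1-2x)\bigr)^{-(r+m+1)/2}.$$
The only other singularity of this algebraic function in $|x|\le1/2$ is at $-1/2$, where it stays bounded. Singularity analysis [FS, Chapter VI] gives
$$[x^n]\,\partial_y^mG_r(x,1)\sim\frac{(r+m)!}{r!}\,\frac{2^n(n/2)^{(r+m-1)/2}}{\Gamma(\frac{r+m+1}2)}.$$
The case $m=0$ gives the count. By the duplication formula, the $m$th moment of $k/\sqrt n$ over the involutions counted by $G_r$ tends to $2^{m/2}\Gamma(\frac{r+m+2}2)/\Gamma(\frac{r+2}2)$. These are the moments of the stated distribution, and they determine it.

\smallskip
(d) Reflection in the diagonal permutes the occurrences of $\alpha$. It fixes an increasing occurrence exactly when that occurrence consists of fixed points. Hence $r\equiv\binom k\ell\pmod2$, which settles the case of $k<\ell$ and odd $r$.

Let $k\ge\ell$. Then $\kappa$ has a fixed point. A single cell would force $\kappa$ to exchange its two halves, so all cells are double, and \eqref{dom} holds with $\gamma=\gamma_2$. Suppose some involution $\pi$ has $k$ fixed points and $r$ occurrences. Then so does $\sigma\ominus\pi\ominus\sigma^{-1}$ for every $\alpha$-avoiding permutation $\sigma$. By Theorem \ref{regev} the limit is positive.

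Finally let $k<\ell$ and let $r$ be even. Patterns $\kappa$ with no single cell contribute $O(d^nn^{-\gamma_2})$, which is negligible. For the others, first convolve the double cells. The sum in \eqref{conv} becomes
$$\sum_mb'(m)\,b(n'-2m),\qquad n'=n-|Z|,$$
where $b'(m)=O((1+m)^{-\gamma_2})$ and $b$ belongs to the single cell. The terms with $m>n'/4$ total $O(n'^{-\gamma_2})$ if $d\ge3$, and $O(1/n')$ if $d=2$. Both are $o(n'^{-\gamma_1})$. Dominated convergence applies to the other terms, since $b'$ is summable. By \eqref{unif} the implied constants are polynomial in $t$, so \eqref{dom} holds with $\gamma=\gamma_1$.

For positivity take $\tau\ominus\sigma\ominus\tau$, where $\tau$ is the skew sum of $r/2$ copies of $\alpha$ and $\sigma$ is an $\alpha$-avoiding involution with $k$ fixed points. By Lemma \ref{typical} such $\sigma$ form an asymptotic proportion $\binom dk2^{1-d}>0$ of all $\alpha$-avoiding involutions of their length. \Bx

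\noindent{\it Remark.} D-finiteness in Theorem \ref{dfinite} cannot be strengthened to algebraicity. For every $r$, part (b) gives $i_{n,r}(54321)\sim c\,4^nn^{-3}$, and the coefficients of an algebraic series never have this form [FS, Chapter VII].

\section*{\normalsize References}
{\footnotesize\parindent=0pt\parskip=4pt

[AA] M. H. Albert and M. D. Atkinson, Simple permutations and pattern restricted permutations, {\it Discrete Math.} {\bf 300} (2005), 1--15.

[B] M. B\'ona, The number of permutations with exactly $r$ $132$-subsequences is P-recursive in the size!, {\it Adv. Appl. Math.} {\bf 18} (1997), 510--522.

[BB] M. B\'ona and A. Burstein, Permutations with exactly one copy of a monotone pattern of length $k$, and a generalization, {\it Ann. Comb.} {\bf 26} (2022), 393--404.

[BHV] R. Brignall, S. Huczynska and V. Vatter, Decomposing simple permutations, with enumerative consequences, {\it Combinatorica} {\bf 28} (2008), 385--400.

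[CG] A. R. Conway and A. J. Guttmann, Counting occurrences of patterns in permutations, arXiv:2306.12682.

[DRS] E. Deutsch, A. Robertson and D. Saracino, Refined restricted involutions, arXiv:math/0212267.

[F] M. Fulmek, Enumeration of permutations containing a prescribed number of occurrences of a pattern of length three, {\it Adv. Appl. Math.} {\bf 30} (2003), 607--632; arXiv:math/0112092.

[FS] P. Flajolet and R. Sedgewick, \underline{Analytic Combinatorics}, Cambridge University Press, 2009.

[FZ] D. Foata and D. Zeilberger, Denert's permutation statistic is indeed Euler--Mahonian, {\it Stud. Appl. Math.} {\bf 83} (1990), 31--59.

[G] I. M. Gessel, Symmetric functions and P-recursiveness, {\it J. Combin. Theory Ser. A} {\bf 53} (1990), 257--285.

[GM] O. Guibert and T. Mansour, Restricted $132$-involutions and Chebyshev polynomials, arXiv:math/0201136.

[GP] S. Garrabrant and I. Pak, Pattern avoidance is not P-recursive, arXiv:1505.06508.

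[Ha] M. D. Haiman, Dual equivalence with applications, including a conjecture of Proctor, {\it Discrete Math.} {\bf 99} (1992), 79--113.

[Ho] A. J. Hoffman, On approximate solutions of systems of linear inequalities, {\it J. Res. Nat. Bur. Standards} {\bf 49} (1952), 263--265.

[L] L. Lipshitz, The diagonal of a D-finite power series is D-finite, {\it J. Algebra} {\bf 113} (1988), 373--378; D-finite power series, {\it J. Algebra} {\bf 122} (1989), 353--373.

[MRS] S. Miner, D. Rizzolo and E. Slivken, Asymptotic distribution of fixed points of pattern-avoiding involutions, {\it Discrete Math. Theor. Comput. Sci.} {\bf 19}:2 (2017), \#5.

[MYY] T. Mansour, S. H. F. Yan and L. L. M. Yang, Counting occurrences of $231$ in an involution, {\it Discrete Math.} {\bf 306} (2006), 564--572.

[NaZ] B. Nakamura and D. Zeilberger, Using Noonan--Zeilberger functional equations to enumerate (in polynomial time!) generalized Wilf classes, arXiv:1209.2353.

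[NZ] J. Noonan and D. Zeilberger, The enumeration of permutations with a prescribed number of ``forbidden'' patterns, {\it Adv. Appl. Math.} {\bf 17} (1996), 381--407.

[PSY] A. Price, A. Stelzer and A. Yong, Representations from matrix varieties, and filtered RSK, arXiv:2403.09938.

[R] A. Regev, Asymptotic values for degrees associated with strips of Young diagrams, {\it Adv. Math.} {\bf 41} (1981), 115--136.

[St] R. P. Stanley, \underline{Enumerative Combinatorics}, vols. 1 and 2, Cambridge University Press.

[V] V. Vatter, An assortment of problems in permutation patterns: unimodality, equivalence, derangements, and sorting, arXiv:2602.16355.

[vL] M. A. A. van Leeuwen, Double crystals of binary and integral matrices, {\it Electron. J. Combin.} {\bf 13} (2006), R86.

[W] M. Waite, Permutations with a fixed number of occurrences of a monotone pattern, arXiv:2506.05712.
\par}

\section*{\normalsize Appendix}
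The tables list the nonzero values given by Corollary \ref{Gr} for $r=2,3$ and $n\le8$.
$$
\begin{array}{cc}
\begin{array}{c|ccccc}
n\backslash k&2&3&4&5&6\\ \hline
4&1\\
5&&2\\
6&6&&3\\
7&&15&&4\\
8&27&&27&&5
\end{array}
\qquad&\qquad
\begin{array}{c|cccc}
n\backslash k&3&4&5&6\\ \hline
4&\\
5&1\\
6&&2\\
7&8&&3\\
8&&20&&4
\end{array}
\\ \\
i_{n,2}^k(321)&i_{n,3}^k(321)
\end{array}
$$

\end{document}
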